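\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\wt{\widetilde}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\ord{\operatorname{ord}}
\def\div{\operatorname{div}}

\begin{document}

\title[Cox rings for irreducible subgroups of $\SL(3,\bC)$]
{Minimal generators of Cox rings of crepant resolutions for all irreducible subgroups of $\SL(3,\bC)$}
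\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine a minimal generating set of the Cox ring of a crepant resolution of $\bC^3/G$ for every irreducible finite subgroup $G\subset\SL(3,\bC)$. For trihedral groups the generators are indexed by Hilbert bases of explicit monoids built from the lattice $E_6$. For the other monomial groups we give closed formulas. For the eight primitive groups the generators come from $(-1)$-curves on a rational surface, which we enumerate: Klein's group needs 33 generators and the Valentiner group needs 152.
\end{abstract}

\maketitle

\section{Introduction}

The Cox ring of the minimal resolution of a du Val singularity $\bC^2/G$ is a polynomial ring or a trinomial hypersurface, and its generators can be written in terms of the classical semi-invariants of $G$, see~\cite{Don}. For a finite group $G\subset\SL(3,\bC)$ a projective crepant resolution $X\to\bC^3/G$ still exists, see e.g.~\cite{BKR}. There are usually many of them, but they share one Cox ring $\cR(X)$ and are GIT quotients of its spectrum. This makes it natural to ask for generators of $\cR(X)$.

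If $G$ is abelian, $X$ is toric. The remaining reducible groups were settled by Donten-Bury and Grab~\cite[Thm~4.4]{DG}: four semi-invariants and the exceptional divisors generate $\cR(X)$. They left the irreducible case open, apart from computer calculations for three groups, of orders 21, 27 and 54. The tetrahedral group had been treated in~\cite{DK}. For a given group there are algorithms~\cite{DK,Y1}, and Grab~\cite{Grab} obtained a bound on the degrees of generators. The most general result known to us is due to Yamagishi~\cite{Y2}. He showed that a generating set can be derived from generators of the integral closure of a ring of semi-invariants of the McKay quiver. These have to be found first, and the resulting set need not be minimal.

In this paper we give a minimal generating set for every irreducible $G$. Scalar multiplication reduces the question to a rational surface $S$, a blow-up of $\bP^2/G$. This step is a special case of the approach of Hausen and S\"u\ss~\cite{HS}. The main point is that $S$ always carries an anticanonical divisor which controls the generators. In almost all cases it is a cycle of rational curves, as in~\cite{Loo}. Cox rings of rational surfaces with nef anticanonical class were studied in~\cite{BP,AGL,AP}, but most of our surfaces lie outside this class. The methods are presented in section~\ref{s:methods}.

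By the classification~\cite{YY}, irreducible groups fall into three families. Section~\ref{s:tri} deals with trihedral groups. Theorem~\ref{t:tri} describes their generators as polynomials with a given Newton triangle and given orders of vanishing. The list of these data is the union of Hilbert bases of explicit monoids of rank at most~8; it is not a closed formula. Section~\ref{s:D} deals with the other monomial groups, for which Theorem~\ref{t:D} gives equations of all generators. In section~\ref{s:prim} we treat the eight primitive groups (Theorem~\ref{t:prim}) and four small monomial groups excluded earlier. It follows that the minimal homogeneous generating set is unique up to scalars for all irreducible non-trihedral groups, but only for finitely many trihedral ones. We do not determine the relations between the generators.

\section{Description of the methods}\label{s:methods}

Throughout, $G\subset\SL(3,\bC)$ is finite and irreducible, $\omega=e^{2\pi i/3}$, and $\mu_3$ is the centre of $\SL(3,\bC)$. A curve on a surface is a prime divisor.

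\subsection{Forms and the Cox ring}

An element $g\in G$ multiplies suitable coordinates $x_k$ by $e^{2\pi ia_k}$, with \textbf{weights} $0\le a_k<1$. It is \textbf{junior} if $a_1+a_2+a_3=1$. Let $\nu_g$ be the monomial valuation with $\nu_g(x_k)=a_k$. By~\cite{IR}, the valuations of the exceptional divisors of $X$ are the restrictions of the $\nu_g$, where $g$ runs over the junior conjugacy classes.

A \textbf{form} is a non-zero homogeneous semi-invariant $f\in\bC[x,y,z]$. Take a variable $T_g$ for each junior class and put
$$\wt f=f\prod_gT_g^{-\nu_g(f)}.$$
Then $\cR(X)$ is the algebra generated by all $T_g$ and all $\wt f$, see \cite[Sect.~3]{DW} and \cite[Sect.~4]{Y1}. We grade it by the degree in $x,y,z$, the character of $G$ and the exponents of the $T_g$. Since $\nu_g(f)\le\deg f$, this grading can be coarsened to a positive one. Hence all minimal homogeneous generating sets have the same degrees, and each contains all $T_g$. We say that a set of forms \textbf{generates} if the corresponding elements $\wt f$, together with the $T_g$, generate $\cR(X)$.

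Put $P=\bP^2/G$. For a curve $C\subset P$ let $f_C$ be the reduced equation of its preimage. We call such forms \textbf{prime}. A branch curve of $\bP^2\to P$ is a \textbf{mirror}.

\begin{definition}
A prime form $f$ is \textbf{rigid} if $\wt f$ spans its graded piece of $\cR(X)$.
\end{definition}

Up to a scalar, a rigid form belongs to every generating set. So a generating set of rigid forms is the unique minimal one. The form of a mirror is rigid. Indeed, a scalar multiple of some $g\in G$ is a reflection in one of its planes and acts on the form non-trivially. Every form of the same degree and character therefore vanishes on this plane, and on its orbit.

\subsection{Reduction to a surface}

Define $\Delta$ by requiring that $K_P+\Delta$ pulls back to $K_{\bP^2}$ by the ramification formula. Let $a(C)$ be the log discrepancy of a divisor $C$ over $(P,\Delta)$.

\begin{lemma}\label{l:disc}
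If $g$ is junior and not scalar, then $\nu_g$ restricts to $e_g\ord_{C_g}$ on $\bC(P)$, where $e_g$ is a positive integer and $C_g$ is a mirror or an exceptional divisor over $P$ with $a(C_g)\le1$. If $\mu_3\subset G$, every exceptional divisor $C$ with $a(C)\le1$ arises in this way.
\end{lemma}

\begin{proof}
Let $a_1$ be the smallest weight. On $\bP^2$ the valuation $\nu_g$ is monomial with weights $a_2-a_1$, $a_3-a_1$. It is integral on $\bC(P)$, and $e_ga(C_g)=1-3a_1\le1$. Its centre is a point or a line fixed by $g$.

Conversely, extend $\ord_C$ to a valuation $v$ of $\bC(\bP^2)$. A suitable generator $h$ of its inertia group multiplies the leading term of each function $\phi$ by $e^{2\pi iv(\phi)}$. Choose affine coordinates $u_1,u_2$ at the centre of $v$ which diagonalize $h$, and put $b_k=v(u_k)>0$. The number $a(C)-b_1-b_2$ is non-negative. It is an integer because $d\log u_1\wedge d\log u_2$ is $h$-invariant. So it is zero, which means that $v$ is monomial in $u_1,u_2$. The matrix with weights $(b,b+b_1,b+b_2)$, where $3b=1-b_1-b_2$, is a junior lift of $h$ to $\SL(3,\bC)$. It lies in $G$ since $\mu_3\subset G$.
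\end{proof}

Let $S\to P$ be the normal projective surface whose exceptional curves are exactly the exceptional divisors $C_g$. It exists because $P$ has rational singularities. We identify curves in $P$ with their strict transforms.

We say that a set of curves \textbf{generates} a normal projective surface if every complete linear system is spanned by divisors composed of these curves. The image of a generating set under a birational morphism is a generating set. A curve $C$ is \textbf{redundant} if it lies in the span of the non-prime members of $|C|$. By induction on the degree, redundant curves can be dropped from any generating set.

\begin{proposition}\label{p:red}
If $\mathcal C$ generates $S$, then the forms of the mirrors and of the non-exceptional curves in $\mathcal C$ generate. If a non-exceptional curve $C$ is not a mirror, then:
\begin{enumerate}
\item $f_C$ is rigid if and only if $h^0(S,C)=1$;
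\item if $C$ is not redundant and no member of $|C|$ is a mirror, then $\cR(X)$ needs a generator in the degree of $\wt f_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be non-exceptional and not a mirror. The graded piece of $\wt f_C$ consists of the elements $\phi\wt f_C$ with $\phi\in\bC(P)$, such that $\phi f_C$ is a polynomial and $\nu_g(\phi)\ge0$ for all junior $g$. These conditions say that $D=C+\div\phi$ is effective on $S$. So the piece is $H^0(S,C)$. If $D=\sum n_{C'}C'$, the corresponding element is, up to a scalar,
$$\prod_gT_g^{e_gn_{C_g}}\prod_{C'\subset P}\wt f_{C'}^{\,r_{C'}n_{C'}},$$
where $r_{C'}$ is the ramification index. It is a product of two non-constant homogeneous elements exactly when $D$ is non-prime or a mirror. All assertions follow.
\end{proof}

We use two elementary tests, one for redundancy and one for rigidity.

\begin{lemma}\label{l:Z}
Let $D\sim D'$ be effective divisors, both disjoint from a curve $Z$. Then $D$ lies in the span of $D'$ and the members of $|D|$ containing $Z$.
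\end{lemma}

\begin{proof}
A function with divisor $D-D'$ is constant on $Z$. Subtract this constant.
\end{proof}

\begin{lemma}\label{l:chain}
Let $\pi\colon Y\to S$ be a resolution and $C\subset Y$ a non-contracted curve with $C^2<0$. Assume that each connected component of the exceptional locus either misses $C$, or is a chain of curves of self-intersection $\le-2$ whose sum has intersection number $1$ with $C$. Then $h^0(S,\pi(C))=1$.
\end{lemma}

\begin{proof}
The strict transform $D$ of another member of $|\pi(C)|$ satisfies $D\sim C+Z_+-Z_-$, where $Z_\pm$ are effective, exceptional and without common components. Hence $0\le D\cdot Z_+\le C\cdot Z_++Z_+^2$. A cycle supported on such a chain, with non-negative integer coefficients $z_i$, has square at most $-2\max z_i$. So $Z_+=0$, and $D+Z_-\sim C$ contradicts $C^2<0$.
\end{proof}

\subsection{Anticanonical cycles}

Let $Y$ be a smooth projective rational surface and $B\in|-K_Y|$ a cycle of smooth rational curves. Curves not contained in $B$ are called \textbf{interior}. By adjunction, an interior negative curve is a $(-1)$-curve meeting $B$ once or a $(-2)$-curve disjoint from $B$.

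Let $\pi\colon Y\to Y'$ be a birational morphism to a normal projective surface which contracts only components of $B$ and curves disjoint from $B$. Assume that $\pi(B)$ has $n\ge3$ components $B_1,\ldots,B_n$, numbered cyclically. An effective divisor on $Y'$ has \textbf{type $i$} if it is disjoint from all $B_j$ with $j\ne i,i+1$. Let $\Gamma_i\subset\Cl(Y')$ be the monoid of classes of such divisors.

\begin{proposition}\label{p:cycle}
\leavevmode
\begin{enumerate}
\item A curve $C\not\subset\pi(B)$ which has no type lies in the span of the members of $|C|$ containing some $B_j$.
\item Let $j\ne i,i+1$. An effective divisor with class in $\Gamma_i$ either contains $B_j$ or has type $i$.
\item For all $i$, choose a curve of type $i$ in each indecomposable class of $\Gamma_i$. These curves are not redundant, and together with $B_1,\ldots,B_n$ they generate~$Y'$.
\end{enumerate}
\end{proposition}

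\begin{proof}
(1) Denote the strict transform again by $C$. Since $H^1(K_Y+C)=H^1(-C)^*=0$, all sections of $\cO_B(C)$ lift to $Y$. Let $I$ be the set of components of $B$ meeting $C$. As $C$ has no type, $|I|\ge2$, and each arc of $B$ joining two consecutive elements of $I$, ends included, omits a non-contracted component. For each such arc there is a section of $\cO_B(C)$ which is non-zero at the nodes inside the arc and vanishes on all components outside it. Modulo these, any section vanishes at all nodes, so it is a sum of sections supported on single components. Thus $H^0(Y,C)$ is spanned by sections vanishing on non-contracted components.

(2) The divisor has intersection number zero with each $B_l$, $l\ne i,i+1$. If it does not contain one of these curves, it misses that curve, so it does not contain its neighbours either.

(3) By (2), all non-prime members of an indecomposable class contain $B_j$, so they do not span the chosen curve. Generation follows by induction on the degree, from (1) for curves without a type and from Lemma~\ref{l:Z} for curves of type~$i$.
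\end{proof}

\section{Trihedral groups}\label{s:tri}

Let $G=A\rtimes\langle\sigma\rangle$, where $\sigma$ permutes the coordinates cyclically and $A\not\subset\mu_3$ is diagonal. The groups with $|A|\in\{4,7,12\}$ are postponed to section~\ref{s:small}.

\subsection{The generators}

Consider the Euclidean plane $\bR^3/\bR(1,1,1)$. It contains the lattice $\Lambda$ of exponents of those monomials on which $A$ acts by a $\sigma$-invariant character. We identify the plane with $\bC$ by a similarity, so that $\Lambda=\bZ[\omega]$ and $\sigma$ acts as $\omega$. The Newton polygon of a form is then an $\omega$-invariant polygon with vertices in $\Lambda$. Let $\triangle_m$ be the triangle with vertices $m,\omega m,\omega^2m$.

Let $\Sigma$ be the complete fan whose rays pass through the images of the three unit vectors and of the weight vectors of the non-scalar junior elements of $A$. These are the non-zero points of a hexagonal affine lattice in an equilateral triangle of normalized area $|A|$. The fan has at least nine rays. For $|A|\ge28$ the inscribed disc already gives twelve, and the cases $|A|=9,13,16,19,21,25,27$ are seen directly.

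The group $\mu_3G$ has six classes of non-diagonal elements. They are all junior and make three pairs $\{g,g^{-1}\}$ with $g\in\mu_3A\sigma$. We regard them as the simple roots $\alpha$ of the root system $3A_2$, with $\langle\alpha,\alpha\rangle=2$ and with $g$ first in each pair. For a form $f$ put
$$\lambda(f)=\sum_\alpha\nu_\alpha(f)\,\alpha .$$
Let $\varpi_1,\varpi_2$ be the fundamental weights of $A_2$, and $\rho=\varpi_1+\varpi_2$. For the three $\sigma$-semi-invariant trinomials with Newton polygon $\triangle_1$, the vectors $\lambda(f)$ are the cyclic shifts of $(0,\varpi_1,\varpi_2)$. Here the pairs are numbered so that this vector itself belongs to the invariant trinomial. The roots and $(\varpi_1,\varpi_1,\varpi_1)$ span a lattice $E_6$. Define
\begin{gather*}
L=\{(i+j\omega,\lambda)\ :\ i,j\in\bZ,\ \lambda\in(i+j)(0,\varpi_1,\varpi_2)+E_6\},\\
(m,\lambda)\cdot(m',\lambda')=\tfrac23\max_k\operatorname{Re}\big(-\omega^km\overline{m'}\big)-\langle\lambda,\lambda'\rangle .
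\end{gather*}
In particular $(m,\lambda)^2=|m|^2/3-\langle\lambda,\lambda\rangle$.

\begin{definition}
A pair $D=(m,\lambda)\in L$ is \textbf{admissible} if $m\ne0$, $\lambda$ is dominant for $3A_2$, $D^2\ge-1$, and $D\cdot E\ge0$ for the finitely many $E=(m',\lambda')\in L$ with $E^2=-1$ and $|m'|<|m|$.
\end{definition}

We will see that for an admissible pair there is a form $f_{m,\lambda}$, not divisible by $xyz$, which has Newton polygon $\triangle_m$ and for which $\lambda(f_{m,\lambda})-\lambda$ is a non-negative integer combination of the six roots. Finding it is a linear problem, and any solution may be used below.

Put $\overline L=L$ if $\mu_3\subset G$. Otherwise let $\overline L$ be the quotient of $L$ by the four elements $(0,\alpha)$ with $\alpha$ in the second or third pair. For a maximal cone $\tau\in\Sigma$, let $\Gamma_\tau\subset\overline L$ be the monoid generated by the admissible pairs with $m\in\tau$ and by the six elements $(0,-\alpha)$.

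\begin{theorem}\label{t:tri}
Take all indecomposable elements with $m\ne0$ of the monoids $\Gamma_\tau$, up to the rotation $m\mapsto\omega m$, and represent each by an admissible pair $(m,\lambda)$. The forms $f_{m,\lambda}$ and $xyz$ are a minimal generating set.
\end{theorem}

To prove this we interpret $L$ geometrically. The torus of $\bP^2/A$ has character lattice $(1-\omega)\Lambda$. Take a smooth $\omega$-invariant refinement $\Sigma'$ of $\Sigma$ with a ray through~$1$, and refine it further whenever needed. On its toric surface, $\sigma$ has three fixed points, all in the torus and of type $A_2$. Let $Y$ be the minimal resolution of the quotient by $\sigma$. The toric boundary descends to an anticanonical cycle $B$. The six exceptional curves have valuations $\nu_\alpha$, and we denote them by $\alpha$. They are the only curves disjoint from $B$.

The morphism $\pi\colon Y\to S$ contracts the components of $B$ which do not come from $\Sigma$. If $\mu_3\not\subset G$, all elements of $A\sigma$ are conjugate, and $\pi$ also contracts the second and third pairs of roots. Since $\Sigma$ has at least nine rays, $\pi(B)$ has at least three components, all of negative self-intersection. One of them is $xyz=0$, the only possible mirror. The others are exceptional over $P$.

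The rays through $1,\omega,\omega^2$ alone define a plane, whose quotient by $\sigma$ is a cubic surface with $3A_2$. So $Y$ arises from the resolved cubic $Y_0$ by blowing up nodes of the boundary, and $B^\perp\subset\Pic Y$ is a root lattice of type $E_6$. If $m$ lies on a ray of $\Sigma'$, then $\triangle_m$ defines a nef and big $\bQ$-divisor $D_m$ supported on $B$. It has non-zero intersection only with the component belonging to this ray. The divisor of a form $f$ which is prime to $xyz$ and has polygon $\triangle_m$ is in the class $D_m-\lambda(f)$.

Applying this to the three trinomials identifies $B^\perp$ with our lattice $E_6$. Moreover $D_{i+j\omega}-(i+j)D_1$ is integral, so $D_m-\lambda\in\Pic Y$ if and only if $(m,\lambda)\in L$. Finally, $D_m\cdot D_{m'}$ is one third of the normalized mixed area of the two triangles. Thus the product on $L$ is the intersection number. Note that $D_m\cdot D_{m'}\ge|m||m'|/3$, with equality only for positively proportional triangles.

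\begin{lemma}\label{l:adm}
If a prime form $f$ has Newton polygon $\triangle_m$, $m\neq0$, then $(m,\lambda(f))$ is admissible. Conversely, $f_{m,\lambda}$ exists for every admissible pair.
\end{lemma}

\begin{proof}
By Riemann--Roch, every pair with $m\ne0$ and square at least $-1$ is effective. Let $C$ be the curve of $f$. Its weight is dominant and $C^2\ge-1$. If $E=(m',\lambda')$ has square $-1$ and $C\cdot E<0$, then $E-C$ is effective. Intersecting with $D_{m'}$ gives $|m'|\ge|m|$.

Now let $D$ be admissible. We need a member of $|D|$ without components in $B$. If $D$ is nef and $D^2=0$, it is a multiple of the fibre of a ruling, because $K_Y\cdot D<0$. If $D$ is nef and big, then $H^1(K_Y+D)=0$, and we lift a section of $\cO_B(D)$ which is non-zero at all nodes. Otherwise $D\cdot E<0$ for a negative curve $E$, which must be an interior $(-1)$-curve, of class $(m',\lambda')$ say. Then $D-E$ is effective, so
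$$|m|^2\ge3D_m\cdot D_{m'}\ge|m||m'|.$$
Admissibility forces equality throughout, so $D_m=D_{m'}$. Thus $D-E$ lies in the negative definite lattice $B^\perp$. As $(D-E)^2\ge0$, we get $D=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tri}]
First, $S$ is generated by the components of $\pi(B)$, the non-contracted roots, and the curves with triangular Newton polygon. Indeed, a curve with any other polygon meets two non-adjacent components of $B$ once $\Sigma'$ is fine enough. By Proposition~\ref{p:cycle}(1) on $Y$, it is in the span of divisors containing components of $B$. The forms of these divisors, and their prime factors, have strictly smaller Newton polygons, so we can use induction.

The maximal cones of $\Sigma$, up to rotation, correspond to the pairs $B_i,B_{i+1}$ on $S$. A curve with polygon $\triangle_m$ has type $i$ exactly when a vertex of $\triangle_m$ lies in the corresponding cone $\tau$. For $m\in\tau$ the map
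$$(m,\lambda)\longmapsto\pi_*(D_m-\lambda)\in\Cl(S)$$
is additive, because on each ray of $\Sigma$ the support function of $\triangle_m$ is linear in $m\in\tau$. The image determines $m$, through its intersections with $B_i$ and $B_{i+1}$. It then determines $\lambda$ modulo contracted roots. By Lemma~\ref{l:adm} we obtain an embedding $\Gamma_\tau\to\Gamma_i$.

This embedding is surjective. Any class in $\Gamma_i$ has a member which is composed of the generators above and does not contain $B_{i+2}$. It has type $i$ by Proposition~\ref{p:cycle}(2), so its components come from $\Gamma_\tau$ by Lemma~\ref{l:adm}. Hence $\Gamma_\tau\simeq\Gamma_i$, and the theorem follows from Propositions~\ref{p:cycle}(3) and~\ref{p:red}.
\end{proof}

\begin{remark}
The monoids have a finite description. Fix $\Sigma'$, and let $\mathcal E$ be the finite set of admissible pairs of square $-1$ whose $m$ is the primitive vector of a ray of $\Sigma'$. These are the interior $(-1)$-curves on $Y$. Then $\Gamma_\tau$ is generated by the $(0,-\alpha)$, the elements of $\mathcal E$ over $\tau$, and the pairs $D=(m,\lambda)\in L$ such that
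$$0\ne m\in\tau,\qquad\lambda\text{ is dominant},\qquad D\cdot E\ge0\ \text{ for all }E\in\mathcal E .$$
Indeed, these conditions say that the push-forward of $D$ to $Y$ is nef, since $-K_Y$ is big and the cone of curves is spanned by negative curves~\cite{TVV}. As in Lemma~\ref{l:adm}, a nef class has a member without components in $B$. Over each cone of $\Sigma'$ the conditions are linear. So one only needs Hilbert bases of finitely many rational cones of dimension at most~8.
\end{remark}

\subsection{Non-rigid generators}

\begin{proposition}\label{p:nonrigid}
For all but finitely many trihedral groups the rigid forms do not generate.
\end{proposition}

\begin{proof}
Take $d=6$ and $\lambda=(\rho,\rho,\rho)$ if $\mu_3\subset G$. Otherwise take $d=5$ and $\lambda=(\rho,\varpi_2,\varpi_1)$. Put $m=d-1+\omega$ and $D=(m,\lambda)$, so that $D^2=-K_Y\cdot D=1$. Up to a positive factor, the affine lattice defining $\Sigma$ is $\Lambda$ in the first case and a non-zero coset of $(1-\omega)\Lambda$ in the second. It contains $m$ or $2m$, so $m$ lies on a ray of $\Sigma$ when $|A|$ is large.

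We check that $D$ is nef on the surface given by the rays through $1,1+\omega,\ldots,d-1+\omega$ and their rotations. There $D+K$ is the pull-back of $-\frac{d-3}3K_{Y_0}-\lambda$. The Weyl group of $E_6$ is transitive on the 720, respectively 216, vectors with the norm and coset of $\lambda$. So $D+K$ is a sum of $d-3$ mutually orthogonal classes of lines. Each class of a line is a $(-1)$-curve plus roots, and distinct classes of lines meet non-negatively. Hence $D\cdot E\ge1-1=0$ for every interior $(-1)$-curve $E$. Thus $D$ is nef, and in particular admissible.

As $m$ is primitive and on a ray of $\Sigma$, a decomposition of $D$ in $\Gamma_\tau$ would give an admissible pair $(m,\lambda')$ with $\lambda'=\lambda+\beta$ modulo contracted roots, where $\beta$ is a non-empty sum of non-contracted roots. Then $\langle\lambda',\lambda'\rangle\ge\langle\lambda,\lambda\rangle+4$, so $(m,\lambda')^2\le-3$, which is impossible. Therefore a generator is needed in the degree of $D$, while $h^0(D)\ge2$.
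\end{proof}

\section{Other monomial groups}\label{s:D}

By~\cite{GL}, the remaining irreducible monomial groups form two series $G_n$ and $G_n'$, $n\ge2$. They are generated by $\sigma$, by $(x,y,z)\mapsto(-y,-x,-z)$, and by the matrices $\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)$ of determinant~1 with $\alpha_k^n=1$ for $G_n$, or with $\alpha_1^n=\alpha_2^n=\alpha_3^n$ for $G'_n$. We distinguish three cases:
\begin{center}
\begin{tabular}{c|c|cc|c}
case & group & $\kappa$ & $N$ & $\mu_3\subset G$\\ \hline
I & $G_n$, $3\mid n$ & 1 & $n/3$ & yes\\
II & $G_n'$ & 3 & $n$ & yes\\
III & $G_n$, $3\nmid n$ & 3 & $n$ & no
\end{tabular}
\end{center}
We assume $N\ge2$ and postpone $G_3$ to section~\ref{s:small}.

\subsection{The generators}

Write $w_1,w_2,w_3$ for $x^n,y^n,z^n$, and $\epsilon=(xyz)^{n/3}$. Put
\begin{gather*}
\xi=(w_1+w_2+w_3)/\epsilon,\qquad\eta=(w_1w_2+w_2w_3+w_3w_1)/\epsilon^2,\\
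p=\xi^2-3\eta,\qquad q=\eta^2-3\xi,\qquad h=\xi\eta-9,\\
u=(-p/h)^\kappa,\qquad t=pq/h^2,\qquad\delta=(4t-1)/3 .
\end{gather*}
For $\kappa=1$ the complement of $xyz=0$ in $P$ is the $(\xi,\eta)$-plane. For $\kappa=3$ it is the quotient of this plane by $(\xi,\eta)\mapsto(\omega\xi,\omega^2\eta)$. The equation of a curve in $\xi,\eta$ becomes its form after clearing the powers of $\epsilon$.

Below, $\zeta$ and $\zeta'$ run over the solutions of $\zeta^{3/\kappa}=1$. Put $\ell_\zeta=\zeta\xi+\zeta^2\eta+3$ if $\kappa=1$, and $\ell_1=\xi^3+\eta^3+27-9\xi\eta$ if $\kappa=3$.

Let $J$ be the set of $j\in\frac12\bZ$ with $-N/4\le j\le N/2$ and, in case III only, $2j\equiv n \pmod3$. Let $[j_-,j_+]$ be the smallest interval containing $0$ and $J\cap\bZ$. Let $[s_-,s_+]$ be the smallest interval containing $(\kappa\pm1)/2$ and all $\kappa/2-j$ for $j\in J\setminus\bZ$. We define two families of curves, with integer indices. The \textbf{sections} are
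\begin{equation}\label{e:sec}
u=\zeta t^i\delta^j,\qquad0\le i\le\kappa,\quad j_-\le j\le j_+,\quad s_-\le i+j\le s_+ .
\end{equation}
For an unordered pair $\zeta,\zeta'$ and for $0\le i_1\le i_2\le\kappa$, put $(b,c)=(1,0)$ if $\zeta\ne\zeta'$, and $(b,c)=(3,\,2-(i_2-i_1)/6)$ if $\zeta=\zeta'$. Set $j_1=(\kappa-b)/2-i_1$ and $j_2=(\kappa+b)/2-i_2$. If $j_-\le j_1$ and $j_2\le j_+$, we have the \textbf{bisection}
\begin{equation}\label{e:bis}
u^2-(\zeta+\zeta')\,t^{i_1}\delta^{j_1}\big(1+c(t-1)\big)\,u+\zeta\zeta'\,t^{i_1+i_2}\delta^{j_1+j_2}=0 .
\end{equation}
To get the equations of these curves in $\xi,\eta$, take numerators and remove all factors $p,q,h,\ell_\zeta$.

\begin{theorem}\label{t:D}
The following forms are rigid and generate:
\begin{enumerate}
\item $xyz$ and $(x^n-y^n)(y^n-z^n)(z^n-x^n)$;
\item the forms given by $p,q,h$ and, if $n\ge3$, by the $\ell_\zeta$;
\item the forms of the sections~\eqref{e:sec};
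\item the forms of the bisections~\eqref{e:bis} with $(j_1,j_2)\ne(0,0)$, except those with $i_1,i_2\in\{1,2\}$ in case III.
\end{enumerate}
\end{theorem}

For example, in case I with $N\ge8$ there are $6\lfloor N/2\rfloor+26$ forms. For the proof we first construct a ruled resolution of $S$ and then decompose the classes of curves on it.

\subsection{A ruled surface}

Start from $\bP^1\times\bP^1$ with coordinates $(u,t)$, ruled by $t$, with the two sections $W_+=\{u=0\}$ and $W_-=\{u=\infty\}$. By blowing up, replace four fibres with chains joining $W_+$ to $W_-$. Their components are the following monomial valuations $v$:
\begin{center}
\begin{tabular}{c|l|l}
fibre & component & valuation\\ \hline
$t=0$ & $U_i$, $0\le i\le\kappa$ & $v(t)=1$, $v(u)=i$\\
$\delta=0$ & $M_j$, $j_-\le j\le j_+$ & $v(\delta)=1$, $v(u)=j$\\
$t=\infty$ & $V_s$, $s_-\le s\le s_+$ & $v(t)=-1$, $v(u)=-s$\\
 & $H$ & $v(t)=-2$, $v(u)=-\kappa$
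\end{tabular}
\end{center}
Over $t=1$ take a sufficiently fine smooth chain of valuations monomial in $u,t-1$. Finally blow up the points $(\zeta,1)$ and call the new curves $L_\zeta$. We obtain a smooth surface $Y$. The polar divisor $B$ of $d\log u\wedge d\log(t-1)$ is a cycle, made of $W_\pm$ and the chains over $t=1$ and $t=\infty$.

\begin{lemma}\label{l:model}
There is a birational morphism $\pi\colon Y\to S$. It contracts only components of the chain over $t=1$ and, in case III, the curves $U_1,U_2$ and some curves $M_j$ $(j\ne0)$ and $V_s$ of self-intersection at most $-2$. The curves $W_+,M_0,U_\kappa,U_0,H,L_\zeta$ are those of the forms in Theorem~\ref{t:D}(1),(2). The curve $W_-$, the other components of the four fibres, and the bisections with $j_1=j_2=0$ are all the curves of $Y$ which are exceptional over $P$.
\end{lemma}

\begin{proof}
We have
$$t-1=-3(\xi^3+\eta^3+27-9\xi\eta)/h^2,\qquad \delta=\prod_{k<l}(w_k-w_l)^2\big/(\epsilon^3h)^2 .$$
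The conics $p,q,h$ pass through the three cusps $(3\omega^k,3\omega^{2k})$ of the mirror $\delta=0$. So $(p:q:h)$ is a quadratic Cremona map, and $\bC(P)=\bC(u,t)$. This map contracts the lines joining the cusps to the points $(u,t)=(\zeta,1)$. It turns the blow-ups of the cusps into the bisections with $j_1=j_2=0$. The curves $p=0$, $q=0$, $h=0$ are $U_\kappa$, $U_0$, $H$. For $\kappa=3$, the curves $U_1,U_2$ resolve the $A_2$ point $\xi=\eta=0$. It remains to locate $xyz=0$ and the divisors $C_g$.

If $g$ permutes the axes cyclically, $C_g$ is the blow-up of a cusp or, in case II, one of $U_1,U_2$. All these occur.

A non-scalar diagonal $g$ gives a valuation monomial in $\xi,\eta$, with values $-a,-a'<0$ satisfying $\frac12\le a/a'\le2$. So does $xyz=0$. Then $u$ and $t-1$ have values $\kappa(a'-a)$ and $2a+2a'-3\max(a,a')\ge0$, and their leading terms are algebraically independent. So we get components of the chain over $t=1$, and $W_\pm$ for the two extreme ratios. Here $W_+$ is $xyz=0$. The curve $W_-$ comes from weights $(\gamma,\gamma,1-2\gamma)$ with $\gamma>\frac13$, which occur since $N\ge2$.

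Finally let $g\colon(x,y,z)\mapsto(-\alpha_1y,-\alpha_2x,-\alpha_3z)$ be junior. It has weights $\gamma$, $\gamma+\frac12$, $\frac12-2\gamma$ on $x+\theta y$, $x-\theta y$, $z$. Here $0\le\gamma\le\frac14$, $e^{4\pi i\gamma}=\alpha_1\alpha_2$ and $\theta=-e^{2\pi i\gamma}/\alpha_2$. The number $j=N(\frac12-3\gamma)$ runs through $J$, and $\theta^n=(-1)^{2j}$. Thus $\nu_g$ is monomial in $w_1/w_2-(-1)^{2j}$ and $w_3/w_2$, with values $\frac12$ and $3j/\kappa$. Using
$$\epsilon^3h=(w_1+w_2)(w_3^2+w_1w_2)+w_3\big((w_1+w_2)^2-8w_1w_2\big),$$
we find that $(\nu_g(\delta),\nu_g(u))$ is $(1,j)$ for $j\in\bZ$, and $(-1,j-\kappa/2)$ otherwise. The leading terms are again independent. So $C_g$ is $M_j$ or $V_{\kappa/2-j}$.

Every curve of $S$ therefore appears on $Y$, so $\pi$ is a morphism. By the choice of the intervals, the $(-1)$-curves among the $M_j$ and $V_s$ are not contracted.
\end{proof}

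The section~\eqref{e:sec} meets the four fibres in $U_i,M_j,V_{i+j},L_\zeta$, and it misses $W_\pm$. It is a $(-1)$-curve by adjunction. The factor $1+c(t-1)$ in~\eqref{e:bis} does not vanish at $t=0$ or at $\delta=0$, so the bisection meets $U_{i_1},U_{i_2}$ and $M_{j_1},M_{j_2}$. It is ramified over $t=\infty$, where it meets $H$ once. Its discriminant is $t^{2i_1}\delta^{2j_1}$ times a polynomial of degree $b$, and for $b=3$ the choice of $c$ makes $(\zeta,1)$ a double point. So on $Y$ the bisection is a smooth rational curve which meets the fibre $t=1$ in $L_\zeta,L_{\zeta'}$. It is a $(-1)$-curve too.

\begin{lemma}\label{l:decomp}
The surface $Y$ is generated by $W_\pm$, the components of the four fibres, the sections~\eqref{e:sec} and the bisections~\eqref{e:bis}.
\end{lemma}

\begin{proof}
Let $F$ be the class of a fibre. By Proposition~\ref{p:cycle} it suffices to consider an interior curve $C$ which has a type and satisfies $d=C\cdot F>0$. We must write its class as a sum of interior curves from the list. Since $C$ meets the fibre $t=\infty$, it misses the chain over $t=1$. So the numbers $d_\zeta=C\cdot L_\zeta$ add up to $d$.

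Let $E_1,\ldots,E_k$ be the divisors $U_i+\dots+U_\kappa$ for $0<i\le\kappa$, followed by $M_j+\dots+M_{j_+}$ for $j_-<j\le j_+$. They form two blocks, are mutually orthogonal and have square $-1$. Put $m_a=C\cdot E_a$. Then $0\le m_a\le d$, and $m=(m_a)$ is non-increasing on each block. A class is determined by $(d_\zeta)$, $m$ and its intersections with the components of $B$. Put $s_0=(\kappa-1)/2$ and $r=s_0-j_-$, so that $0\le r<k$. The divisor of $u\delta^{-j_-}$ gives
\begin{equation}\label{e:rel}
\sum_am_a+C\cdot W_+-C\cdot W_-=\sum_s(s-j_-)\,C\cdot V_s+(2r+1)\,C\cdot H .
\end{equation}

Consider the following classes. Each meets $B$ once, in the indicated component.
\begin{enumerate}
\item[(a)] $V_s$: one $d_\zeta$ equals 1, and $m\in\{0,1\}^k$ has sum $s-j_-$.
\item[(b)] $H$: two $d_\zeta$ equal 1, and $m\in\{0,1,2\}^k$ has sum $2r+1$.
\item[(c)] $H$: one $d_\zeta$ equals 2, and $m$ is as in (b) with at least three entries 1.
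\end{enumerate}
The remaining $d_\zeta$ are zero. Each of these classes is a section or a bisection plus $(-2)$-curves. Indeed, for $a<a'$ in one block, $E_a-E_{a'}$ is a sum of $(-2)$-curves, and subtracting it moves a unit from $m_{a'}$ to $m_a$. In this way we can reduce the number of entries 1 to one in (b) and to three in (c), and sort each block. The result is the class of a curve \eqref{e:sec} or~\eqref{e:bis}.

Suppose that $C\cdot H=0$. If $C\cdot W_+>0$, the other component of $B$ met by $C$ is $V_{s_-}$. Then~\eqref{e:rel} shows that some $m_a<d$, and we subtract $E_a$. If $C\cdot W_->0$, similarly some $m_a>0$, and we subtract $F-E_a$. Repeating this, we reach a class which meets $B$ only in $V_s$ and $V_{s+1}$ for some $s$, and still has $0\le m_a\le d$. Deal $m_1$ copies of 1, then $m_2$ copies of 2, and so on, cyclically into $d$ sets. By~\eqref{e:rel} this splits the class into $d$ classes~(a).

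Now let $n_2=C\cdot H>0$. The substitution $u\mapsto t^\kappa/u$ reverses the chains and preserves the shape of our data. So we may assume that $C$ meets $B$ only in $H$ and $V_{s_0}$. With $n_1=C\cdot V_{s_0}$ we have $d=n_1+2n_2$ and $\sum m_a=rd+n_2$. Let $d_\zeta$ be the largest of the numbers $C\cdot L_\zeta$, and put $n_3=\max(0,d_\zeta-n_1-n_2)$. We claim that $C$ is a sum of $n_1$ classes (a), $n_2-n_3$ classes (b) and $n_3$ classes (c).

The numbers $C\cdot L_\zeta$ split accordingly. If $n_3=0$, deal them cyclically. If $n_3>0$, put $\zeta$ once in each summand (a) or (b) and twice in each summand (c). To split $m$ it suffices to show that $m$ is a weight of the $\GL(k)$-module with highest weight
$$n_1(1^r)+(n_2-n_3)(2^r,1)+n_3(2^{r-1},1,1,1).$$
Indeed, this module lies in the tensor product of the modules of the summands, whose weights are vectors as in (a), (b), (c). Let $S_l$ be the sum of the $l$ largest entries of $m$. In the dominance order the only conditions to check are
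$$S_r\le rd-n_3,\qquad S_{r+1}\le rd+n_2-n_3 .$$
They are clear if $n_3=0$. Otherwise intersect $C$ with the two sections through $L_\zeta$ whose vectors mark the $r$, respectively $r+1$, largest entries of $m$. Using the divisor of $(u-\zeta t^i\delta^j)\delta^{-j_-}$, we get
$$0\le rd+n_2-S_r-d_\zeta,\qquad0\le(r+1)d-S_{r+1}-d_\zeta .$$
Since $d_\zeta=n_1+n_2+n_3$, both conditions follow. They also force $1\le r\le k-2$, so the highest weight above makes sense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
We apply Proposition~\ref{p:red} to the images of the curves of Lemma~\ref{l:decomp}. The forms in (1) belong to mirrors. The curves of $p,q,h$ are components of reducible fibres on $S$, so their forms are rigid. The same holds for $\ell_\zeta$ when $n\ge3$, because the weights $\frac1n(0,1,n-1)$ give another component over $t=1$. For $n=2$ the curve $\pi(L_1)$ is a whole fibre, hence redundant.

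In case III we have $j_1\le0\le j_2$, and $M_0$ is not contracted. So Lemma~\ref{l:chain} shows in all three cases that the forms in (3) and (4) are rigid. It remains to discard a bisection $C$ with $i_1,i_2\in\{1,2\}$ in case III. Let $C'$ be the bisection with indices $(i_1-1,i_2+1)$. Comparing intersection numbers gives
$$C+U_{i_1}+\dots+U_{i_2}\ \sim\ C'+M_{j_1+1}+\dots+M_{j_2-1}.$$
Both sides miss $W_+$. On $S$ the left side becomes $\pi(C)$, while the right side contains $\pi(C')$ and $\pi(M_0)$. By Lemma~\ref{l:Z}, $\pi(C)$ is redundant.
\end{proof}

\section{Primitive groups}\label{s:prim}

There are eight primitive groups~\cite{YY}, and we refer to them by their orders. They are the Hessian groups 108, 216 and 648, the icosahedral group 60, Klein's group 168, the products 180 and 504 of the last two with $\mu_3$, and the Valentiner group 1080. Let $\widehat S$ be the surface $S$ of the group $\mu_3G$. By Lemma~\ref{l:disc} it is the maximal resolution of $(P,\Delta)$, cf.~\cite{Ish}.

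\begin{theorem}\label{t:prim}
Let $G$ be primitive. Take the forms of the mirrors and of the $(-1)$-curves on $\widehat S$ which are not exceptional over $P$. For Klein's group omit the seven curves~\eqref{e:seven}. These forms are rigid and generate. The minimal number of generators of $\cR(X)$ is as follows.
\begin{center}
\begin{tabular}{l|cccccccc}
$|G|$ & 108 & 216 & 648 & 60 & 180 & 168 & 504 & 1080\\ \hline
junior classes & 9 & 10 & 14 & 4 & 10 & 4 & 11 & 11\\
forms & 11 & 16 & 32 & 16 & 16 & 29 & 36 & 141\\ \hline
generators & 20 & 26 & 46 & 20 & 26 & 33 & 47 & 152
\end{tabular}
\end{center}
\end{theorem}

We first find generators for a small class of surfaces and then relate $\widehat S$ to this class.

\subsection{Surfaces with a finite root system}

Blow up $\bP^2$ or $\bP^1\times\bP^1$ at $p_i$ general points of the $i$-th toric boundary curve, and call the exceptional classes $E_{ij}$. Let $Y$ be a smooth rational surface and $B=\sum B_i\in|-K_Y|$ a sum of distinct smooth rational curves. We say that $(Y,B)$ has \textbf{shape} $(p_1,p_2,\ldots)$ if $\Pic Y$ with the classes $B_i$ is isometric to that of this model. Then $B$ is a cycle or consists of three concurrent curves.

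Self-intersections $(-3,-2,-1)$ force the shape $(4,3,2)$, and $(-3,-2,-2,-1)$ force $(3,2,2,1)$. To see this, contract successively all components but the first. What remains is the standard lattice of a rational surface with $K^2=2$ or $3$.

The lattice $B^\perp$ has a basis of roots. It consists of the $E_{ij}-E_{i,j+1}$, together with $l-E_{11}-E_{21}-E_{31}$ for the class $l$ of a line, or with $F-E_{11}-E_{31}$ and $F'-E_{21}-E_{41}$ for the two rulings. For the shapes $(4,3,2)$, $(3,2,2,1)$, $(p,q,1)$ we get $E_7$, $E_6$, $A_{p+q-1}$. Let $W$ be the Weyl group. Let $D_i$ be the basis of the $\bQ$-span of the $B_j$ dual to the $B_j$. Every class can be written as $\sum d_iD_i-\lambda$ with a weight $\lambda$. In particular $E_{ip_i}=D_i-\lambda_i$, where $\lambda_i$ is a fundamental weight.

We use these standard facts. The orbits $W\lambda_i$ have sizes $56,126,576$ for $E_7$ and $27,27,72,216$ for $E_6$. In type $A$ they are minuscule. Each orbit consists of all vectors of its norm in its coset modulo $B^\perp$. Any shorter vector of the coset is zero or minuscule, and its norm is smaller by~2.

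\begin{proposition}\label{p:weights}
Let $(Y,B)$ have shape $(p,q,1)$, or have shape $(4,3,2)$ or $(3,2,2,1)$ and contain two intersecting interior $(-2)$-curves. Then $Y$ is generated by the $B_i$ and the interior negative curves. If the $B_i$ are concurrent, the same curves and the exceptional curve generate the blow-up of the triple point. The interior $(-1)$-curves are the classes $D_i-\lambda$, $\lambda\in W\lambda_i$, which are non-negative on all interior $(-2)$-curves.
\end{proposition}

\begin{proof}
Let $D=D_i-\lambda$ with $\lambda\in W\lambda_i$. It is effective by Riemann--Roch. Reflecting in interior $(-2)$-curves on which $D$ is negative subtracts such curves. So assume that $D$ is non-negative on all of them. As $D^2=-1$, we have $D\cdot E<0$ for an interior $(-1)$-curve $E=D_j-\lambda'$, where $\lambda'\in W\lambda_j$. If $j\ne i$, then $\langle\lambda,\lambda'\rangle\le\langle\lambda_i,\lambda_j\rangle$ gives $D\cdot E\ge E_{ip_i}\cdot E_{jp_j}=0$. So $j=i$. Now $D-E\in B^\perp$ has non-negative square, so $D=E$. This proves the last assertion.

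Next let $\lambda$ be a non-extremal weight of the irreducible module $V(\lambda_i)$, so that $D^2=1$. Again make $D$ non-negative on interior $(-2)$-curves. Since $\lambda$ is zero or minuscule, it is orthogonal to one of two intersecting $(-2)$-curves. Subtracting this curve gives a class of square $-1$. Thus $D_i-\lambda$ is a sum of interior negative curves for every weight $\lambda$ of $V(\lambda_i)$.

We deduce the same for every nef class $D=\sum d_iD_i-\lambda$, following an idea of Castravet and Tevelev~\cite{CT}. For $w\in W$ the numbers $m_{ij}=wD\cdot E_{ij}$ are non-negative, because $w^{-1}E_{ij}$ is effective. In the root basis, the coefficients of $wD-\sum d_iE_{ip_i}$ are the numbers $d_i+\sum_{j>j_0}m_{ij}$ with $0\le j_0<p_i$. So $w\lambda\le\sum d_i\lambda_i$ for all $w$. This means that $\lambda$ is a weight of $V(\sum d_i\lambda_i)\subset\bigotimes V(\lambda_i)^{\otimes d_i}$, and the claim follows. If $B$ is a cycle, Proposition~\ref{p:cycle} finishes the proof.

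Otherwise blow up the triple point to a curve $Z$, so that $-K=2Z+B_1+B_2+B_3$. Interior negative curves miss $Z$, so Lemma~\ref{l:Z} deals with all curves disjoint from $Z$. Let an interior curve $C$ meet $Z$. Then $C-B_1-Z=K+(C+Z+B_2+B_3)$ has no $H^1$, since the divisor in brackets is reduced and connected. So the sections of $\cO(C)$ vanishing on $B_1$ restrict onto all sections of $\cO_Z(C)$ vanishing at $B_1\cap Z$. The same holds for $B_2$. Hence $|C|$ is spanned by members containing $B_1$, $B_2$ or $Z$. Induction on the degree gives the result on the blow-up, and therefore on $Y$.
\end{proof}

\begin{corollary}\label{c:dP}
A weak del Pezzo surface of degree $2$ with root system $A_3+2A_1$ or $3A_2$, or of degree $1$ with root system $D_4+3A_1$, is generated by its negative curves.
\end{corollary}

\begin{proof}
In degree 2 take the nodal anticanonical curve over a general tangent line of a non-linear component of the branch quartic. Blow up its node and then a node of the resulting cycle. In degree 1 take an isolated $(-2)$-curve $\beta$ and the $(-1)$-curve $-K-\beta$, and blow up a common point. In both cases we get the shape $(4,3,2)$.

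By Proposition~\ref{p:weights} the surface is generated by negative curves, the nodal curve, fibres of rulings, and pull-backs of lines under birational morphisms to $\bP^2$. The nodal curve is redundant because the quartic has at least two singular points. A ruling with only one reducible fibre, or a morphism to $\bP^2$ with only one fundamental point, would give a connected configuration of at least five $(-2)$-curves. There is none, so the last two kinds of curves are redundant too.
\end{proof}

\subsection{The eight groups}

The surface $\widehat S$ is obtained from the minimal resolution of $P$ by blowing up, as long as possible, points where the crepant pull-back $\widehat\Delta$ of $\Delta$ has multiplicity at least~1, see~\cite[Thm~4.5]{KM}. The divisor $\widehat\Delta$ is effective, and $-K-\widehat\Delta$ is the pull-back of an ample class. So a negative curve which is neither exceptional nor a mirror is a $(-1)$-curve.

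The stabilizers of points of $\bP^2$ are classical, see e.g.~\cite{AD,Bauer,Crass}. Except for the group 648 there is one mirror $M$, with coefficient $\frac12$ in $\Delta$. Let $e$ be the number of lines over it. The table lists the stabilizers of the special orbits, with $I_k$ denoting the dihedral reflection group of order $2k$.
\begin{center}\small
\begin{tabular}{c|c|l|c|c|c|c}
$|G|$ & $e$ & special orbits & $K^2$ & $M^2$ & $\Theta$ & $\Phi$\\ \hline
108 & 9 & $2I_3,\ 2\times\frac14(1,2),\ \frac14(1,3)$ & 2 & 0 & & $A_3+2A_1$\\
216 & 9 & $I_3,\ 3\times\frac14(1,2),\ Q_8$ & 1 & $-1$ & & $D_4+3A_1$\\
180 & 15 & $I_2,I_3,I_5,\ \frac13(1,2),\ \frac15(1,2)$ & 1 & $-1$ & $[3,2]$ & $A_2+A_1$\\
504 & 21 & $I_3,I_4,\ \frac14(1,2),\ \frac13(1,2),\ \frac17(1,3)$ & 0 & $-2$ & $[3,2,2]$ & $2A_2+A_1$\\
1080 & 45 & $2I_3,I_4,I_5,\ \frac14(1,2),\ \frac15(1,2)$ & 0 & $-2$ & $[3,2]$ & $A_2+2A_1$
\end{tabular}
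\end{center}
The last four columns describe $\widehat S$. Here $\Theta$ is the chain over the point $\frac15(1,2)$ or $\frac17(1,3)$, and $\Phi$ is the root system of the $(-2)$-curves outside $\Theta$. They are computed as follows. On $P$ we have $M^2=12e^2/|G|$. At a point $I_k$ the surface is smooth and $M$ has an $A_{k-1}$ singularity. We blow up $\lfloor k/2\rfloor$ times, lowering $M^2$ by 4 each time. This leaves one exceptional $(-1)$-curve and, for $k=4,5$, a $(-2)$-curve disjoint from $M$. A point $\frac14(1,2)$ gives a $(-2)$-curve meeting $M$ once and lowers $M^2$ by $\frac12$. The other points lie off $M$ and are resolved minimally.

\begin{proof}[Proof of Theorem~\ref{t:prim}]
By Proposition~\ref{p:red}, for the six groups containing $\mu_3$ it suffices to show that $\widehat S$ is generated by negative curves, and to count the $(-1)$-curves.

\emph{Groups 108 and 216.} Here Corollary~\ref{c:dP} applies. The $(-1)$-curves correspond to the $\Phi$-dominant vectors among the 56 minuscule weights of $E_7$, respectively the roots of $E_8$. For 108 the system $\Phi=D_3+D_2$ lies in the $D_5$ of the minimal resolution of $P$. The 56 weights restrict to two half-spin, two vector and four trivial modules of $D_5$, which gives $4+4+4=12$ curves. Two are exceptional. With the mirror we get 11 forms.

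For 216 we embed $\Phi$ in $D_4+4A_1$. The roots of $E_8$ split into those of $D_4$, those of $4A_1$, six modules $8\otimes2\otimes2$, and $2\otimes2\otimes2\otimes2$. This gives $1+5+9+2=17$ curves. One is exceptional and one is $M$, so there are 16 forms.

\emph{Groups 180, 504 and 1080.} The class $Q=-K-\Theta$ has $Q^2=K^2-1$ and is effective by Riemann--Roch. It is non-negative on $\Theta$ and on $\Phi$. So a curve $E$ with $Q\cdot E<0$ is a $(-1)$-curve with $E\cdot\Theta\ge2$. Then $\Theta+E$ has positive arithmetic genus, so $K+\Theta+E=E-Q$ is effective, and $Q=E$. Thus for 1080 and 504 the class $Q$ is a $(-1)$-curve, and $B=\Theta+Q$ has shape $(4,3,2)$ and $(3,2,2,1)$ respectively.

For 180 the class $Q$ is nef and defines a ruling, and we add a general fibre to $\Theta$. Blowing up a general point of this fibre gives the shape $(4,3,2)$, with exceptional class in $WE_{32}$. Hence $\widehat S$ has shape $(4,3,1)$. Proposition~\ref{p:weights} applies in all three cases.

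For 180 the orbits are those of $\bC^7$, its dual and $\bigwedge^3\bC^7$ (or its dual), and $\Phi$ is given by the partition $(3,2,1,1)$. This yields $4+4+11$ curves. The first eight lie in four fibres of the ruling, so the general fibre is redundant. Three curves are exceptional and one is $M$, so there are 16 forms.

For 1080 we use $A_7\subset E_7$. In coordinates $\varepsilon_1,\ldots,\varepsilon_8$ with sum zero, and with distinct indices, the three orbits are
\begin{gather*}
\{\pm(\varepsilon_i+\varepsilon_j)\},\qquad\{\varepsilon_i-\varepsilon_j,\ \varepsilon_i+\varepsilon_j+\varepsilon_k+\varepsilon_l\},\\
\{\pm2\varepsilon_i,\ \pm(\varepsilon_i+\varepsilon_j+\varepsilon_k-\varepsilon_l)\}.
\end{gather*}
The subsystem $\Phi$ is unique up to $W$ and is given by the partition $(3,2,2,1)$. The numbers of dominant vectors are $2\cdot9$, $15+16$ and $2(4+43)$, in total 143. Removing four exceptional curves and adding $Q$ and $M$ gives 141 forms.

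For 504 we embed $\Phi$ in $3A_2\subset E_6$. The first factor lies over $\frac13(1,2)$. The second contains the $(-2)$-curve $\alpha$ over $I_4$. The third is spanned by $M$ and the curve $\beta$ over $\frac14(1,2)$. Write $\varpi$ for a fundamental weight of $A_2$. Under the Weyl group of $3A_2$ the orbits split as follows.
\begin{itemize}
\item Size 27: three arrangements of $(0,\varpi,\varpi)$.
\item Size 72: three arrangements of $(\rho,0,0)$ and two orbits $(\varpi,\varpi,\varpi)$.
\item Size 216: three arrangements of $(\rho,\varpi,\varpi)$ and six of $(0,\varpi,2\varpi)$.
\end{itemize}
A middle entry $0,\varpi,2\varpi,\rho$ contributes $1,2,2,3$ vectors dominant for $\Phi$. So there are $5+5+9+17=36$ interior $(-1)$-curves. Removing two exceptional ones and adding $Q$ and $M$ gives 36 forms.

\emph{Group 648.} Now $\Delta=\frac12M+\frac23M'$, with 9 lines over $M$ and 12 over $M'$. On $P$ we have $M^2=\frac32$, $M'^2=6$ and $M'\equiv-K_P$. There are five special points.
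\begin{itemize}
\item At a cusp of $M'$ (the nine flexes) we blow up three times. We get curves $B_2,B_3,Z$ of squares $-3,-2,-1$.
\item At a tangency of $M$ and $M'$ (the twelve vertices) we blow up twice to separate them, and once more on $M'$.
\item At a transversal intersection of $M$ and $M'$ we blow up once.
\item A point $\frac14(1,2)$ on $M$ and a point $\frac13(1,2)$ are resolved minimally.
\end{itemize}
On $\widehat S$ we obtain $M^2=-2$, $M'^2=-4$ and $-K=2Z+M'+B_2+B_3$. So $\widehat S$ is the blow-up of the triple point of a pair of shape $(4,3,2)$. The interior $(-2)$-curves form $A_4+A_2$, with $M$ in $A_4$. This subsystem is unique up to $W$ and is given by the partition $(5,3)$. We get $6+8+18=32$ interior $(-1)$-curves. Removing two exceptional ones and adding the two mirrors gives 32 forms.

\emph{Groups 60 and 168.} The junior elements of the group 60 give exactly the curves over the points $I_k$. So $\widehat S\to S$ contracts $\Theta$ and the $A_2$. Each $(-1)$-curve meets each of these chains at most once, since all weights are minuscule. By Lemma~\ref{l:chain} all 16 forms remain rigid.

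For the group 168 there is also the junior class $\frac17(1,2,4)$, which gives the $(-3)$-curve $B_1$. So $\widehat S\to S$ contracts the rest of $\Theta$, the first $A_2$, and $\beta$. Let $\varpi_M,\varpi_\beta$ be the fundamental weights of the third factor. The exceptional curve over $I_3$ is of the kind $(0,\varpi,2\varpi_M)$. This fixes the third entries throughout the orbit of size 216. Hence Lemma~\ref{l:chain} applies to $Q$ and to all interior $(-1)$-curves except those of the kinds
\begin{equation}\label{e:seven}
(\rho,0,0),\quad(\rho,\varpi,\varpi_\beta),\quad(2\varpi,\varpi,0),\quad(2\varpi,0,\varpi_M),\quad(\varpi,0,2\varpi_\beta).
\end{equation}
There are $1+2+2+1+1=7$ of them. Let $C$ be one. Let $\gamma$ be the highest root of the first $A_2$ for the first four kinds, and $\gamma=\beta$ for the last. Let $\alpha'=M$ for the first three kinds, and $\alpha'=\alpha$ for the last two. Then $C\cdot\gamma=2$ and $C\cdot\alpha'=\gamma\cdot\alpha'=0$. So $C+\gamma-\alpha'$ has square $-1$, and it is an interior $(-1)$-curve plus $(-2)$-curves. As $\gamma$ is contracted and $\alpha'$ is not, Lemma~\ref{l:Z} with $Z=B_1$ shows that $C$ is redundant on $S$. This leaves 29 forms.
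\end{proof}

\begin{example}
For Klein's group the class $8(4B_1+5B_2+6B_3+7Q)-28M-14\beta$ is orthogonal to all exceptional curves and has value 42 on $M$. So it computes the degree of the pull-back of a curve to $\bP^2$. The degrees of the 29 forms, with exponents indicating repetitions, are
$$4,\ 6,\ 12^2,\ 14^2,\ 18^2,\ 20^2,\ 21,\ 24,\ 26,\ 28^3,\ 32^2,\ 34^2,\ 40^2,\ 42^2,\ 48^3,\ 56^2 .$$
\end{example}

\subsection{Four small monomial groups}\label{s:small}

For the trihedral group with $|A|=7$, a minimal set of 13 forms is given in~\cite[Sect.~5.1]{DG}.

For $|A|=12$, the surface $S$ is the resolved cubic $Y_0$ blown up at the node of its boundary. It is a weak del Pezzo surface of degree 2 with root system $3A_2$. By Corollary~\ref{c:dP}, the seven rigid forms
$$xyz,\qquad x^2+\omega^ky^2+\omega^{2k}z^2,\qquad y^2z^2+\omega^kz^2x^2+\omega^{2k}x^2y^2\qquad(k=0,1,2)$$
generate. They also generate for $|A|=4$, the case computed in~\cite{DK}, and they stay rigid by Lemma~\ref{l:chain}.

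For $G_3$, of order 54, the surface $S$ is $\bP(1,1,2)$ resolved and blown up at four points $I_3$. It is a weak del Pezzo surface of degree 4 with one $(-2)$-curve, that is, a plane blown up at five points of which three are collinear. Adding general lines through the other two points gives the shape $(3,1,1)$. These two lines are redundant, and there are twelve $(-1)$-curves, four of them exceptional. With the mirror we get nine rigid forms, the number found in~\cite[Sect.~5.3]{DG}.

This exhausts the irreducible groups. Theorems~\ref{t:D} and~\ref{t:prim}, the case of $G_3$, and Proposition~\ref{p:nonrigid} now give the following.

\begin{corollary}
If $G$ is irreducible and not trihedral, the minimal homogeneous generating set of $\cR(X)$ is unique up to scalars. It consists of the $T_g$ and the elements $\wt f$ for all rigid forms $f$. Only finitely many trihedral groups have this property.
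\end{corollary}

\begin{thebibliography}{99}

\bibitem{AD} M.~Artebani, I.~Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. 55 (2009), 235--273.

\bibitem{AGL} M.~Artebani, A.~Garbagnati, A.~Laface, \emph{Cox rings of extremal rational elliptic surfaces}, arXiv:1302.4361.

\bibitem{AP} M.~Artebani, S.~P\'erez Garbayo, \emph{Cox rings of nef anticanonical rational surfaces}, arXiv:2403.09945.

\bibitem{BP} V.~Batyrev, O.~Popov, \emph{The Cox ring of a del Pezzo surface}, arXiv:math/0309111.

\bibitem{Bauer} T.~Bauer, S.~Di Rocco, B.~Harbourne, J.~Huizenga, A.~Seceleanu, T.~Szemberg, \emph{Negative curves on symmetric blowups of the projective plane, resurgences and Waldschmidt constants}, arXiv:1609.08648.

\bibitem{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

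\bibitem{CT} A.-M.~Castravet, J.~Tevelev, \emph{Hilbert's 14th problem and Cox rings}, arXiv:math/0505337.

\bibitem{Crass} S.~Crass, \emph{Solving the sextic by iteration: a study in complex geometry and dynamics}, Experiment. Math. 8 (1999).

\bibitem{Don} M.~Donten-Bury, \emph{Cox rings of minimal resolutions of surface quotient singularities}, arXiv:1301.2633.

\bibitem{DG} M.~Donten-Bury, M.~Grab, \emph{Crepant resolutions of 3-dimensional quotient singularities via Cox rings}, arXiv:1701.09149.

\bibitem{DK} M.~Donten-Bury, S.~Keicher, \emph{Computing resolutions of quotient singularities}, arXiv:1603.00071.

\bibitem{DW} M.~Donten-Bury, J.~A.~Wi\'sniewski, \emph{On 81 symplectic resolutions of a 4-dimensional quotient by a group of order 32}, Kyoto J. Math. 57 (2017).

\bibitem{Grab} M.~Grab, \emph{Cox rings and symplectic quotient singularities with torus action}, arXiv:1807.11438.

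\bibitem{GL} W.~Grimus, P.~O.~Ludl, \emph{On the characterization of the $SU(3)$-subgroups of type C and D}, arXiv:1310.3746.

\bibitem{HS} J.~Hausen, H.~S\"u\ss, \emph{The Cox ring of an algebraic variety with torus action}, Adv. Math. 225 (2010).

\bibitem{Ish} A.~Ishii, \emph{$G$-constellations and the maximal resolution of a quotient surface singularity}, arXiv:1710.03911.

\bibitem{IR} Y.~Ito, M.~Reid, \emph{The McKay correspondence for finite subgroups of $\SL(3,\bC)$}, arXiv:alg-geom/9411010.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Loo} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981).

\bibitem{TVV} D.~Testa, A.~V\'arilly-Alvarado, M.~Velasco, \emph{Big rational surfaces}, arXiv:0901.1094.

\bibitem{Y1} R.~Yamagishi, \emph{On smoothness of minimal models of quotient singularities by finite subgroups of $SL_n(\bC)$}, arXiv:1602.01572.

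\bibitem{Y2} R.~Yamagishi, \emph{Moduli of $G$-constellations and crepant resolutions II: the Craw--Ishii conjecture}, arXiv:2209.11901.

\bibitem{YY} S.~S.-T.~Yau, Y.~Yu, \emph{Gorenstein quotient singularities in dimension three}, Mem. Amer. Math. Soc. 105 (1993), no.~505.

\end{thebibliography}

\end{document}
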